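\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A Gieseker-Petri theorem for separable maps]{A Gieseker-Petri theorem for separable maps with tame or wild ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for a general pointed curve in characteristic $p$, the space of separable maps to the projective line with prescribed ramification at the marked points is smooth, provided that $p$ is odd or the genus is $0$. The ramification indices may be tame or wild, and the space may have any dimension. This strengthens Osserman's Brill-Noether theorem for such maps to a Gieseker-Petri theorem. We then show that the result is sharp. Smoothness fails in characteristic $2$ in every positive genus. For separable linear series of any rank at least $2$, even the dimension statement fails, in every genus and every positive characteristic.
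\end{abstract}
\maketitle

\section{Introduction}

Brill-Noether theory makes two kinds of assertions about a space of linear series on a general curve: that it has the expected dimension, and that it is smooth. With ramification imposed at general points, the first is a theorem of Eisenbud and Harris in characteristic $0$ \cite[Thm.~4.5]{eh2}. In characteristic $p$ it is violated by inseparable series, but Osserman \cite{os1} showed that for pencils it is restored by discarding these. In this paper we prove the corresponding smoothness theorem, and we determine the ranks, genera and characteristics in which each of the two assertions holds for separable series.

We work over an algebraically closed field $k$ of characteristic $p>0$. Let $C$ be a smooth projective curve of genus $g$ with distinct points $P_1,\dots,P_n$, and let $d,e_1,\dots,e_n$ be positive integers. We write $G$ for the locally closed subscheme of $G^1_d(C)$ parametrizing separable maps $C\to\PP^1$ of degree $d$ with ramification index at least $e_i$ at $P_i$, up to automorphism of the target. Put
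\[
\rho=2d-2-g-\sum_i(e_i-1).
\]
Osserman's theorem \cite[Thm.~1.2]{os1} states that $G$ has pure dimension $\rho$ when the pointed curve is general. Here and below, such a statement allows $G$ to be empty. Our main result is the following.

\begin{thm}\label{main}
Suppose that $p$ is odd or that $g=0$. For any $d,n,e_1,\dots,e_n$, and a general $n$-pointed curve of genus $g$, the scheme $G$ is smooth of pure dimension $\rho$.
\end{thm}

The theorem applies at every point of $G$, including the maps which are wildly ramified at the $P_i$ or elsewhere. It therefore has the following consequence.

\begin{cor}\label{lift}
In the situation of Theorem \ref{main}, choose any lift of $(C,P_1,\dots,P_n)$ to the Witt vectors $W(k)$. Then every map in $G$ lifts to a map on the lifted curve, with ramification at least $e_i$ along the lift of $P_i$.
\end{cor}

In characteristic $0$, the smoothness of $G$ follows from generic smoothness, since the total space obtained by letting the pointed curve vary is smooth; compare \cite{ac}. In characteristic $p$ the total space is still smooth \cite[Cor.~3.2]{os1}, but this does not imply that the general fiber is smooth, or even reduced.

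The closest earlier result is Osserman's \cite[Thm.~1.4]{os2}, which gives Theorem \ref{main} when $g=0$, $\rho=0$, $p>2$ and all $e_i<p$. Related to it is the generic \'etaleness of the moduli of dormant $\mathrm{PGL}_2$-opers, proved by Mochizuki \cite[Ch.~II, Thm.~2.8]{mo} and extended to higher level by Wakabayashi \cite{wa2}. The covers which give rise to such opers are tame and unramified away from the marked points \cite{wa1}, and on a general pointed curve this again forces $g=\rho=0$. Without imposed ramification, smoothness in every rank is the Gieseker-Petri theorem \cite{gi,eh1}, which holds in all characteristics; see \cite{jp}. For ramification at up to two points, see \cite{cop} (in characteristic $0$) and \cite{tx}.

Next, we show that the hypothesis of Theorem \ref{main} cannot be removed.

\begin{thm}\label{two}
Let $p=2$ and $g\geq1$. Take $d=5g$, $n=4g$, $e_1=4g$, and $e_i=2$ for $i>1$. Then for a general pointed curve, $G$ is non-empty and nowhere reduced.
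\end{thm}

Finally, one would like to extend Osserman's theorem to linear series of higher rank. Following \cite{os3}, a $\mathfrak g^r_d$ is called \emph{separable} if its vanishing sequence at a general point is $0,1,\dots,r$. The expected dimension of the space of $\mathfrak g^r_d$'s with vanishing sequence at least $a^i_0<\dots<a^i_r$ at $P_i$ is
\[
\rho=(r+1)(d-r)-rg-\sum_{i,j}(a^i_j-j).
\]
It turns out that the extension is false for every $p$, every $g$ and every $r\geq2$.

\begin{thm}\label{higher}
Let $r\geq2$, $g\geq0$ and $N\geq0$. There exist $d$, $n$ and sequences $a^1,\dots,a^n$ such that on a general $n$-pointed curve of genus $g$, the space of separable $\mathfrak g^r_d$'s with vanishing sequence at least $a^i$ at $P_i$ is non-empty of dimension at least $\rho+N$.
\end{thm}

The difficulty in Theorem \ref{main} is that $G$ is not proper: when the curve degenerates, a separable map may become inseparable. We allow this to happen. An obstruction to smoothness gives a matrix of differentials, and we study all of its images under the iterated Cartier operator on the skeleton of a Mumford curve. A maximum principle produces an edge along which one of these matrices has determinant as large as possible, and a suitable choice of edge lengths shows that there is no such edge.

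Following an obstruction across a degenerate curve goes back to \cite{gi,eh1}, and skeleta with generic edge lengths are used for the Gieseker-Petri theorem in \cite{jp}. The functions $r_m$ with which we measure inseparability are close relatives of the different and profile functions of \cite{ctt,te}. Residues along the edges of a skeleton are studied in \cite{tt}.

\section{Deformation Theory}

In this section the pointed curve is defined over any algebraically closed field containing $k$. Scheme-theoretically, the ramification condition says that $f$ is constant on the subscheme $e_iP_i$, which amounts to $e_i-1$ equations. The usual construction of $G^1_d$ inside a Grassmannian bundle over the Picard scheme thus presents $G$ locally as the zero scheme of $N-\rho$ functions on a smooth scheme of some dimension $N$. The same presentation is available for a family of pointed curves. In particular, $G$ is smooth of dimension $\rho$ at a point exactly when its tangent space there has dimension $\rho$.

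We may always represent a point of $G$ by a rational function $f$ with no pole at any $P_i$. Let $O_f$ be the space of rational differentials $\omega$ on $C$ such that:
\begin{itemize}
\item[(a)] $\omega$, $f\omega$ and $f^2\omega$ are regular away from the $P_i$, and have residue $0$ at each $P_i$;
\item[(b)] $\omega$ has a pole of order at most $e_i$ at $P_i$.
\end{itemize}

\begin{prop}\label{tangent}
The tangent space to $G$ at $f$ has dimension $\rho+\dim O_f$.
\end{prop}

\begin{proof}
Put $\cN=f^*T_{\PP^1}(-\sum_i e_iP_i)$. A first-order deformation of $f$ is a section of $f^*T_{\PP^1}$. It preserves the ramification conditions if and only if its restriction to each $e_iP_i$ lies in the line of constant sections $T_{f(P_i)}\PP^1$. Let
\[
\kappa:\bigoplus_i T_{f(P_i)}\PP^1\longrightarrow H^1(C,\cN)
\]
be the restriction of the connecting homomorphism. The allowed deformations form a space of dimension
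\[
h^0(\cN)+\dim\ker\kappa=\chi(\cN)+n+\dim\coker\kappa=\rho+3+\dim\coker\kappa.
\]
Passing to $G$ lowers this by $3$, since the maps form a $\mathrm{PGL}_2$-torsor over $G$.

Let $t$ be the coordinate on $\PP^1$. The vector fields $\partial_t,t\partial_t,t^2\partial_t$ generate $T_{\PP^1}$. So Serre duality identifies $H^1(\cN)^*$ with the space of $\omega\otimes f^*dt$, where $\omega$ satisfies (b) and the regularity condition in (a). Such an element kills the image of $\kappa$ if and only if $\omega$ has residue $0$ at each $P_i$. In that case $f\omega$ and $f^2\omega$ do too, because $(f-f(P_i))\omega$ is regular at $P_i$. Hence $(\coker\kappa)^*=O_f$.
\end{proof}

Marked points with $e_i=1$ do not change $G$, so in proving Theorem \ref{main} we may assume $n\geq3$. The pointed curves for which some tangent space of $G$ has dimension greater than $\rho$ form a constructible subset of $\cM_{g,n}$. It therefore suffices to show that $O_f=0$ for every $f$ on one geometric generic pointed curve.

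\section{Norms on a Skeleton}

Take a trivalent tree with $n+g$ legs, and end $g$ of these legs in new vertices, each carrying a loop. The result is the dual graph of a totally degenerate stable $n$-pointed curve of genus $g$, and each of its edges is a bridge or a loop. The universal deformation of this curve has base $k[[t_E]]$, with one smoothing parameter $t_E$ for each edge $E$.

Let $K=k((t^{\mathbb R}))$ be the field of Hahn series, with $\log|t|=-1$. It is algebraically closed and spherically complete, with residue field $k$ and $|K^*|=\mathbb R_{>0}$. Given positive numbers $\ell(E)$ which are linearly independent over $\mathbb Q$, the homomorphism $k[[t_E]]\to K$ defined by $t_E\mapsto t^{\ell(E)}$ is injective. It thus defines a geometric generic pointed curve $(C,P_1,\dots,P_n)$ over $K$. We will impose further conditions on the $\ell(E)$ in the next section.

Let $F=K(C)$, and let $\Gamma$ be the skeleton of $C\smallsetminus\{P_1,\dots,P_n\}$. This is the graph above, with $E$ of length $\ell(E)$ and with legs of infinite length. We regard edges and legs as open. We use the following standard facts; see \cite{bpr} for the structure theory and the slope formula.

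\begin{itemize}
\item[(S1)] A point $\xi\in\Gamma$ is an absolute value on $F$. We write $\cH=\cH(\xi)$ for the completion, and use tildes for reductions. The field $\widetilde\cH$ is the function field of a projective line over $k$, whose closed points $v$ are the \emph{directions} at $\xi$. Two or three directions run along $\Gamma$. Each of the others leads into an open disc containing no $P_i$, which has a coordinate $x\in F$ with $|x|_\xi=1$ and $\ord_v\tilde x=1$.

\item[(S2)] For $u\in F^*$, the function $\log|u|$ is continuous and piecewise linear on $\Gamma$. Suppose $|u|_\xi=1$. Then the slope of $\log|u|$ in a direction $v$ along $\Gamma$ is $-\ord_v\tilde u$. If $v$ leads into a disc where $u$ has no pole, then $\ord_v\tilde u\geq0$. Since $\deg\tilde u\leq\deg u$, all slopes of $\log|u|$ have absolute value at most $\deg u$.

\item[(S3)] An edge is the skeleton of an open annulus, and a leg is the skeleton of an open disc punctured at some $P_i$. If $x$ is a coordinate there, then $\log|x|$ measures length, the analytic functions are the convergent Laurent series, and $|\sum c_jx^j|_\xi=\max|c_jx^j|_\xi$. Slopes on an edge will be taken with respect to $\log|x|$.

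\item[(S4)] If a differential is regular away from the $P_i$ and has residue $0$ at each $P_i$, then its expansion $\sum c_jx^j\,dx/x$ on any bridge has $c_0=0$. Indeed, by the residue theorem \cite[\S2.3]{fp}, the outward residues at each vertex add up to $0$, and we may sum over the vertices on one side of the bridge.
\end{itemize}

From now on $m$, $m'$, $m_0$ and $m_1$ denote powers of $p$, including $1$. We write $F_m$, $\cH_m$ and $\widetilde\cH_m$ for the subfields of $m$th powers. Thus $F_m$ is the function field of a Frobenius twist of $C$, whose points we identify with those of $C$, and similarly for $\widetilde\cH_m$.

Call $x\in\cH$ a \emph{parameter} at $\xi$ if some multiple $cx$ with $c\in K$ has absolute value $1$ and reduction outside $\widetilde\cH_p$. Then $1,x,\dots,x^{m-1}$ is an orthogonal basis of $\cH$ over $\cH_m$. A coordinate as in (S3) is a parameter at every point of its edge or leg. Call $x\in F$ \emph{adapted} to a direction $v$ along $\Gamma$ at $\xi$ if $|x|_\xi=1$ and $\ord_v\tilde x=1$. By (S2), such an $x$ is a parameter at $\xi$ and on an initial segment in the direction $v$.

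If $x$ is a parameter and $y=x^m$, every differential of the field $\cH_m$ has the form $a\,dy/y$ with $a\in\cH_m$. We define its absolute value to be $|a|$, which is independent of $x$. The Cartier operator, in its $\cH_{pm}$-linear form, sends differentials of $\cH_m$ to differentials of $\cH_{pm}$ by
\[
\cC\Bigl(\sum_{i=0}^{p-1}a_iy^i\,\frac{dy}y\Bigr)=a_0\frac{dz}z
\qquad(a_i\in\cH_{pm},\ z=y^p).
\]
It is independent of $x$ and commutes with reduction. It restricts to the Cartier operator of $F_m$, which preserves regularity at any point of $C$.

Now fix $f\in F$ of degree $d$ with $df\neq0$. For $m\geq p$ and $\xi\in\Gamma$, put
\[
r_m=\min_{u\in\cH_m}|f-u|,\qquad h_m=\log(r_{pm}/r_m)\geq0.
\]
The minimum is positive. It is attained at the coefficient $f_0$ of $1$ in the expansion of $f$ in the basis $1,x,\dots,x^{m-1}$, for any parameter $x$.

\begin{lem}\label{lipschitz}
The functions $r_m$ are continuous on $\Gamma$, and $h_m=0$ for $m>d$. There is a constant $\Lambda$, depending only on $p$, $g$ and $d$, such that every $h_m$ is $\Lambda$-Lipschitz.
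\end{lem}

\begin{proof}
The restriction of $\xi$ to $K(f)$ has residue field transcendental over $k$. Hence there are $c_0,c\in K$ such that $(f-c_0)/c$ has non-constant reduction. This reduction has degree at most $d$, so it is not an $m$th power if $m>d$. Thus $r_m=|c|$ for all $m>d$, and only finitely many $m$ remain to be considered.

Let $v$ be a direction along $\Gamma$ at $\xi$. We claim that some $x$ of degree at most $2g+1$ is adapted to $v$. For a divisor $D$ of degree $2g+1$, the space $H^0(\cO(D))\subset F$ has dimension $g+2$. It has an orthonormal basis for $|\cdot|_\xi$, as $K$ is spherically complete. The reductions of its elements of absolute value $1$ therefore have $g+2$ distinct orders at $v$. A ratio of two elements has degree at most $2g+1$, so these orders differ by at most $2g+1$. Two of them must be consecutive, and the corresponding ratio is the required $x$.

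With this $x$ we have $f_0\in F$, and $r_m=|f-f_0|$ at $\xi$ and on an initial segment in the direction $v$. This proves continuity. We obtain $f_0$ from $f$ by applying in turn the projections
\[
1-(y\partial_y)^{p-1}:F_{m'}\to F_{pm'},\qquad y=x^{m'},\quad m'=1,p,\dots,m/p.
\]
Counting poles gives $\deg(x\,du/dx)\leq2\deg u+3\deg x+2g$ for $u\in F$, and the same estimate holds in $F_{m'}\cong F$. So $\deg(f-f_0)$ is bounded in terms of $m$, $g$ and $d$. By (S2), so are the slopes of $\log r_m$.
\end{proof}

For $m\geq p$, define a norm on column vectors $(a,b)\in\cH^{\oplus2}$ by
\[
\|(a,b)\|_m=\max(|a+bf|,\ r_m|b|).
\]
We use the same notation for operator norms. If $m\leq m'$, then on vectors we have $\|\cdot\|_m\leq\|\cdot\|_{m'}\leq(r_{m'}/r_m)\|\cdot\|_m$.

Two bases will be useful. The first is $(1,0),(f,-1)$, which is orthogonal for every $\|\cdot\|_m$, with lengths $1$ and $r_m$. In this basis a traceless matrix $T=(T_{ij})$ becomes
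\begin{equation}\label{entries}
\begin{pmatrix}\phi&\beta\\ \gamma&-\phi\end{pmatrix},\qquad
\phi=T_{11}+T_{21}f,\quad\gamma=-T_{21},
\end{equation}
and $\|T\|_m=\max(|\phi|,|\beta|/r_m,|\gamma|r_m)$. Also, any orthogonal basis $w_1,w_2$ satisfies
\begin{equation}\label{volume}
\|w_1\|_m\|w_2\|_m=r_m|\det(w_1,w_2)|.
\end{equation}
The second basis is
\begin{equation}\label{basis}
(1,0),\quad c^{-1}(-f_0,1),\qquad\text{where } c\in K,\ |c|=r_m.
\end{equation}
It is orthonormal for $\|\cdot\|_m$, and it lies in $\cH_m^{\oplus2}$.

Let $T$ have entries in $\cH_m$, let $y=x^m$ for a parameter $x$, and write $T=\sum_{i=0}^{p-1}A_i$, where $A_i$ has entries in $y^i\cH_{pm}$. Computing in the basis \eqref{basis} for $\|\cdot\|_{m'}$ gives
\begin{equation}\label{parts}
\|T\|_{m'}=\max_i\|A_i\|_{m'}\geq\|y\partial_yT\|_{m'}\qquad\text{for all }m'\geq pm.
\end{equation}
We set $\|T\,dy/y\|_{m'}=\|T\|_{m'}$. In particular, $\cC$ does not increase this norm when $m'\geq pm$.

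We finish the section by studying these norms along a single edge $E$. Let $R$ be the ring of analytic functions on its annulus, and $R_m$ the subring of Laurent series in $x^m$. Since $K$ is spherically complete, these rings are B\'ezout domains \cite{la}, so finitely generated torsion-free modules over them are free. If $u\in R$ is a unit, then one term of $u$ dominates on all of $E$, so $\log|u|$ is linear with slope the exponent of that term.

If $u=\sum c_jx^j$ satisfies $|u|\leq1$ on $E$, then $|u-c_0|<1$ on $E$, because $E$ is open. We put $[u]=\tilde c_0\in k$. The map $u\mapsto[u]$ is a ring homomorphism. If $[u]\neq0$, then $u$ is a unit of absolute value $1$, and for odd $p$ the binomial series gives a square root of $u$. We use the notation $[u]$ on legs as well.

We say that a basis $w_1,w_2$ of $R_m^{\oplus2}$ \emph{splits} $\|\cdot\|_{m'}$ if it is orthogonal at every point of $E$. Its \emph{ratio} is then the function $\log(\|w_1\|_{m'}/\|w_2\|_{m'})$ on $E$.

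\begin{lem}\label{split}
\textup{(i)} Let $p$ be odd. Let $X$ be a matrix over $R_m$ with $\|X\|_{m'}\leq1$ on $E$ and $[(\tr X)^2-4\det X]\neq0$. Then $R_m^{\oplus2}$ has a basis of eigenvectors of $X$, and any such basis splits $\|\cdot\|_{m'}$.

\textup{(ii)} Suppose two bases of $R_m^{\oplus2}$ split $\|\cdot\|_{m'}$, with ratios $\psi$ and $\psi'$. Then $\psi'-\psi$ or $\psi'+\psi$ is linear with slope in $m\ZZ$.
\end{lem}

\begin{proof}
In (i), the eigenvalues lie in $R_m$ and satisfy $|\lambda_i|\leq1=|\lambda_1-\lambda_2|$. The spectral projectors are thus defined over $R_m$, and have norm at most $1$. Their images are free and orthogonal.

For (ii), write $w'_j=\sum_ic_{ij}w_i$, and let $\Delta=\det(c_{ij})$, which is a unit. We have $|c_{ij}|\,\|w_i\|\leq\|w'_j\|$, and $|\Delta|\,\|w_1\|\|w_2\|=\|w'_1\|\|w'_2\|$ by \eqref{volume}. So $c_{11}c_{22}/\Delta$ and $c_{12}c_{21}/\Delta$ are bounded by $1$. Their difference is $1$, so after possibly exchanging $w_1$ and $w_2$ we have $[c_{11}c_{22}/\Delta]\neq0$. Then each $c_{jj}$ is a unit of $R_m$, and $\|w'_j\|=|c_{jj}|\,\|w_j\|$.
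\end{proof}

The next lemma says that the Cartier operator can change the leading term of a determinant only if the norm has a very special form.

\begin{lem}\label{jump}
Let $T$ be a traceless matrix over $R_m$ with $\|T\|_{pm}\leq1$ on $E$, and let $A_0$ be the sum of the terms of $T$ with exponent divisible by $pm$. If $[\det T]\neq[\det A_0]$, then $\|\cdot\|_{pm}$ is split by a basis of $R_{pm}^{\oplus2}$ whose ratio is linear with slope in $m\ZZ\smallsetminus pm\ZZ$.
\end{lem}

\begin{proof}
Put $y=x^m$ and write $T=\sum_{i=0}^{p-1}A_i$, with $A_i$ over $y^iR_{pm}$. All norms below are $\|\cdot\|_{pm}$. Each $A_i$ is traceless, and has norm at most $1$ by \eqref{parts}.

Suppose first that $p$ is odd. Taking constant terms in $\det T=-\frac12\tr T^2$, we find $i\neq0$ such that $A=A_i$ and $A'=A_{p-i}$ satisfy $[\tr A'A]\neq0$. We have $[\det A]=0$, since $\det A\in y^{2i}R_{pm}$. Lemma \ref{split}(i) therefore applies to $X=A'A$, and gives a splitting basis $w_1,w_2$ of $R_{pm}^{\oplus2}$.

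In this basis, the diagonal entries of $A$ and $A'$ are bounded by $1$ and have no constant term. So after possibly exchanging $w_1$ and $w_2$, we have $[A'_{12}A_{21}]\neq0$. Thus $A_{21}$ is a unit, and both of the inequalities
\[
|A_{21}|\leq\|w_1\|/\|w_2\|,\qquad|A'_{12}|\leq\|w_2\|/\|w_1\|
\]
are equalities. The ratio is $\log|A_{21}|$, which is linear with slope congruent to $im$ modulo $pm$.

Suppose now that $p=2$. Since $\det T=\det A_0+\det A_1+\tr A_0A_1$, and the last summand has no constant term, we get $[\det A_1]\neq0$. As $A_1^2$ is the scalar $\det A_1$, the matrix $A_1$ is an isometry. Write $A_1=yB$, with $B$ over $R_{2m}$. Then $B^2$ is the scalar $b^2$, for some $b\in R_m$ with $[yb]\neq0$. If $b=b_0+b_1y^{-1}$ with $b_0,b_1\in R_{2m}$, then $[b_1]\neq0$, so $R_m=R_{2m}\oplus R_{2m}b$.

Letting $b$ act by $B$ makes $R_{2m}^{\oplus2}$ into a finitely generated torsion-free $R_m$-module of rank $1$. If $w$ is a generator, then $w,Bw$ is a basis of $R_{2m}^{\oplus2}$, and $\|w\|/\|Bw\|=|y|$. To check orthogonality at $\xi\in E$, rescale by constants so that $|y|=\|w\|=1$ at $\xi$, and use the orthonormal basis \eqref{basis}. Then $\tilde w$ and $\tilde B$ are defined over $\widetilde\cH_{2m}=k(\tilde y^2)$. The only eigenvalue of $\tilde B$ is a non-zero constant times $\tilde y^{-1}$, which is not in this field. Hence $\tilde w$ and $\tilde B\tilde w$ are independent, as required.
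\end{proof}

\section{The Gieseker-Petri Theorem}

We now prove Theorem \ref{main}. For an edge $E$, let $\ell'(E)$ be the total length of the edges shorter than $E$. The constant $\Lambda$ of Lemma \ref{lipschitz} does not depend on the lengths, so we may choose them such that every loop is shorter than every bridge, and
\begin{equation}\label{lengths}
\ell(E)>4d\Lambda\,\ell'(E)\qquad\text{for every edge }E.
\end{equation}

Suppose that $f\in G(K)$ and $0\neq\omega\in O_f$. Define
\[
\theta_1=\begin{pmatrix}f&f^2\\-1&-f\end{pmatrix}\omega,\qquad\theta_{pm}=\cC(\theta_m).
\]
Each $\theta_m$ is a traceless matrix of differentials of $F_m$, regular away from the $P_i$. The function $\|\theta_m\|_{pm}$ is continuous on $\Gamma$, by \eqref{entries} and Lemma \ref{lipschitz}. By \eqref{parts},
\[
\|\theta_m\|_{pm}\leq\|\theta_1\|_{pm}=r_{pm}|\omega|\leq|(f-f(P_i))\omega|.
\]
The last differential is regular at $P_i$, so $\|\theta_m\|_{pm}$ tends to $0$ along every leg. For $m>d$ we also have $\|\theta_m\|_{pm}=\|\theta_m\|_m\leq\|\theta_{m/p}\|_m$. It follows that $\|\theta_m\|_{pm}$ attains a maximum over all $m$ and all points of $\Gamma$. We scale $\omega$ by an element of $K^*$ so that this maximum is $1$. Using \eqref{parts} once more, we then have everywhere on $\Gamma$ that
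\begin{equation}\label{bounds}
\|\theta_m\|_{pm}\leq1\quad(m\geq1),\qquad\|\theta_m\|_m\leq1\quad(m\geq p).
\end{equation}

On an edge or leg with coordinate $x$, write $\theta_m=T_m\,dy/y$ with $y=x^m$. Then $T_m$ is the sum of the terms of the Laurent series $T_1$ with exponent divisible by $m$. As $m\to\infty$, it converges at each point to the constant term of $T_1$.

We say that the edge or leg is \emph{active at level $m$} if $[\det T_m]\neq0$. Equivalently, $|\det\theta_m|=1$ at one, and hence at every, point of it. Legs are never active, because the norms above tend to $0$ along them. Nothing is active at level $1$, because $\det\theta_1=0$. By (S4), a bridge is inactive at all sufficiently large levels.

\begin{lem}\label{exists}
Some edge is active at some level.
\end{lem}

\begin{proof}
Let $m$ be minimal such that $\|\theta_m\|_{pm}=1$ at some $\xi\in\Gamma$. At $\xi$, use the orthonormal basis \eqref{basis} for $\|\cdot\|_{pm}$. The linear form $(a,b)\mapsto a+bf$ sends it to $1$ and $(f-f_0)/c$. Let $u$ be the reduction of $(f-f_0)/c$, so that $u\notin\widetilde\cH_{pm}$. Let $\tilde\theta\neq0$ be the reduction of the matrix of $\theta_m$ in this basis.

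We claim that $u\in\widetilde\cH_m$ and $(1\ \ u)\,\tilde\theta=0$. For $m=1$ this is clear. For $m>1$, minimality gives $\|\theta_m\|_m\leq\|\theta_{m/p}\|_m<1$. The norms $\|\cdot\|_m$ and $\|\cdot\|_{pm}$ therefore differ at $\xi$, so $r_m<r_{pm}$ and $u\in\widetilde\cH_m$. The second assertion follows from $\|\theta_m\|_m<1$ together with $|a+bf|\leq\|(a,b)\|_m\leq\|(a,b)\|_{pm}$.

Since $\tilde\theta$ is traceless, the claim gives
\[
\tilde\theta=\begin{pmatrix}u&u^2\\-1&-u\end{pmatrix}\eta
\]
for a non-zero differential $\eta$ of $\widetilde\cH_m$. Put $Q=\eta\,du$. This is a non-zero quadratic differential on the projective line with function field $\widetilde\cH_m$. We bound its poles using the identity
\begin{equation}\label{identity}
\det\partial\left(s\begin{pmatrix}u&u^2\\-1&-u\end{pmatrix}\right)=-(s\,\partial u)^2,
\end{equation}
which holds for any function $s$ and derivation $\partial$. Our basis is defined over $\cH_{pm}$, so passing to it commutes with derivations of $\cH_m$ and with $\cC$.

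Suppose $v$ leads into a disc, with coordinate $x$ as in (S1). Put $y=x^m$ and $\theta_m=S\,dy$. The function $\det(\partial_yS)$ has no pole in the disc, and by \eqref{identity} it reduces to $-(Q/d\tilde y^2)^2$. So $Q$ is regular at $v$.

Suppose instead that $v$ runs along $\Gamma$. Take $x$ adapted to $v$, and put $y=x^m$ and $\theta_m=T\,dy/y$. By \eqref{parts} and \eqref{bounds}, we have $|\det(y\partial_yT)|\leq1$ on an initial segment in the direction $v$. By \eqref{identity} this function reduces at $\xi$ to $-(\tilde y^2Q/d\tilde y^2)^2$. So $Q$ has at most a double pole at $v$, by (S2).

Now $Q$ has degree $-4$ and at most three poles. It therefore has a double pole in some direction $v$ along $\Gamma$. Take $x$ adapted to $v$, and put $y=x^m$ and $z=y^p$. We claim that $\det\cC(\tilde\theta)$ has a double pole at $v$.

Subtracting an element of $\widetilde\cH_{pm}$ from $u$ conjugates $\cC(\tilde\theta)$ and does not change $Q$. So we may assume that the order $a$ of $u$ at $v$, with respect to $\tilde y$, is prime to $p$. The coefficients of $d\tilde y/\tilde y$ in $\eta$, $u\eta$ and $u^2\eta$ then have orders $-a$, $0$ and $a$. Hence $\cC(u\eta)$ has a simple pole. On the other hand, the coefficient of $(d\tilde z/\tilde z)^2$ in $\cC(\eta)\cC(u^2\eta)$ has order at least $\lceil-a/p\rceil+\lceil a/p\rceil=1$. This proves the claim.

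By (S2), $|\det\theta_{pm}|=1$ on an initial segment in the direction $v$. This segment cannot lie on a leg, so it lies on an edge which is active at level $pm$.
\end{proof}

We next show that a conservation law holds wherever two consecutive norms differ. By a \emph{flow} on an open subset $U\subseteq\Gamma$ we mean an assignment of an element of $k$ to each direction along $\Gamma$ at each point of $U$, with two properties. The values at each point add up to $0$. The value in a direction $v$ agrees with the forward value at all points of some initial segment in that direction. The total flow out of any compact subgraph of $U$ is then $0$.

\begin{lem}\label{flow}
Let $m\geq p$, and let $U\subseteq\Gamma$ be the set where $h_m>0$. There is a flow on $U$ with the following property. At a point of an edge or leg, its value in the direction of decreasing $|x|$ is $\tilde\phi$, where $\phi$ is the entry of $T_m$ in \eqref{entries}. Moreover, $\tilde\phi^2=-[\det T_m]$.
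\end{lem}

\begin{proof}
At $\xi\in U$, choose a parameter $x$, put $y=x^m$ and $\theta_m=T\,dy/y$, and use the notation of \eqref{entries}. By \eqref{bounds} we have $|\phi|\leq1$, $|\beta|\leq r_m$ and $|\gamma|\leq1/r_{pm}$. Taking $f_0\in\cH_m$ with $|f-f_0|=r_m$, we obtain
\[
|\phi^2+\det T|=|\beta\gamma|<1,\qquad|\phi-(T_{11}+T_{21}f_0)|=|\gamma|r_m<1.
\]
Thus $\Phi_\xi=\tilde\phi\,d\tilde y/\tilde y$ is a differential of $\widetilde\cH_m$, where $y$ is rescaled to have absolute value $1$. It is independent of $x$, and its square is the reduction of $-\det\theta_m$. In particular it is regular in the directions leading into discs. We assign to each direction along $\Gamma$ the residue of $\Phi_\xi$ there. These values add up to $0$ by the residue theorem.

Let $x$ be adapted to a direction $v$ along $\Gamma$. Then $\phi\in F$, and $|\phi|\leq1$ on an initial segment. So $\tilde\phi$ is regular at $v$, and its value $c\in k$ there is the residue of $\Phi_\xi$. By (S2), $|\phi-c|<1$ at the points $\xi'\neq\xi$ of a short initial segment, so $\Phi_{\xi'}$ has forward residue $c$. Hence we have defined a flow.

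Finally, on an edge or leg with coordinate $x$, the function $\tilde\phi$ is constant, because its square is $-[\det T_m]$. It is therefore the residue in the direction of decreasing $|x|$.
\end{proof}

\begin{prop}\label{bridge}
No bridge is active at any level.
\end{prop}

\begin{proof}
Otherwise, let $E$ be the longest bridge which is active at some level. Let $m_0\geq p$ be the first level at which it is active, and let $m_1>m_0$ be the first later level at which it is not.

We first show that $h_m(\xi)\leq\Lambda\ell'(E)$ whenever $m_0\leq m<m_1$ and $\xi$ is an endpoint of $E$. Consider the subgraph formed by all vertices and all edges shorter than $E$, and let $\Gamma'$ be its component containing $\xi$. If the inequality fails, then $h_m>0$ on all of $\Gamma'$, by Lemma \ref{lipschitz}. So the flow of Lemma \ref{flow} out of $\Gamma'$ is $0$. Exactly one direction leaving $\Gamma'$ runs along $E$, and it carries non-zero flow. The others run along legs or longer bridges, which are inactive and carry no flow. This is a contradiction.

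Since $h_m=0$ for $m>d$, it follows that at both endpoints of $E$,
\[
\log(r_{m_1}/r_{m_0})\leq\delta:=d\Lambda\ell'(E).
\]

Now apply Lemma \ref{jump} to $T_{m_0/p}$ and to $T_{m_1/p}$. The first gives a basis $w_1,w_2$ of $R_{m_0}^{\oplus2}$ splitting $\|\cdot\|_{m_0}$, whose ratio is linear with slope $\sigma\in\ZZ\smallsetminus m_0\ZZ$. The second gives a basis $w'_1,w'_2$ of $R_{m_0}^{\oplus2}$ splitting $\|\cdot\|_{m_1}$, whose ratio is linear with slope in $m_0\ZZ$. After multiplying $w'_1$ by a monomial in $R_{m_0}$, we may assume that this second ratio is $0$.

Let $X$ and $Y$ be the endomorphisms with matrices
$\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$
in the basis $w'_1,w'_2$. They have norm $1$ for $\|\cdot\|_{m_1}$, and hence norm at most $r_{m_1}/r_{m_0}$ for $\|\cdot\|_{m_0}$. Write them in the basis $w_1,w_2$. If $\mu$ is a term of the Laurent series in position $(i,j)$ of either matrix, then
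\[
\log\bigl(|\mu|\,\|w_i\|_{m_0}/\|w_j\|_{m_0}\bigr)
\]
is a linear function on $E$ whose limits at both endpoints are at most $\delta$. For $i\neq j$ its slope is congruent to $\pm\sigma$ modulo $m_0$, and so is a non-zero integer.

At the midpoint of $E$, the diagonal parts of $X$ and $Y$ therefore have norm at most $\exp\delta$, and the off-diagonal parts have norm at most $\exp(\delta-\ell(E)/2)$. The diagonal parts commute, so at the midpoint
\[
\|XY-YX\|_{m_0}\leq\exp(2\delta-\ell(E)/2)<1,
\]
by \eqref{lengths}. This contradicts $\det(XY-YX)=-1$.
\end{proof}

So far $p$ has been arbitrary, and we can already conclude in genus $0$.

\begin{proof}[Proof of Theorem \ref{main}, $g=0$ case]
Every edge is a bridge, so Lemma \ref{exists} contradicts Proposition \ref{bridge}. Hence $O_f=0$ for all $f$, and Proposition \ref{tangent} gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, $g>0$ case]
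Now $p$ is odd. By Lemma \ref{exists} and Proposition \ref{bridge}, some loop $E$ is active. Let $m_0\geq p$ be the first level at which it is active, and let $\xi$ be its vertex.

Call a function on $E$ \emph{periodic} if it extends continuously to the circle $E\cup\{\xi\}$. Call $\|\cdot\|_m$ \emph{twisted} if it is split by a basis of $R_{m_0}^{\oplus2}$ whose ratio is the sum of a periodic function and a linear function with slope in $\ZZ\smallsetminus m_0\ZZ$. By Lemma \ref{split}(ii), every splitting basis of $R_{m_0}^{\oplus2}$ then has a ratio of this form. In particular, no such ratio is periodic, and none is linear with slope in $m_0\ZZ$.

We claim that for all $m\geq m_0$, the loop $E$ is active at level $m$ and $\|\cdot\|_m$ is twisted. For $m=m_0$ this follows from Lemma \ref{jump}. Assume it for $m$, and let $\pm\lambda$ be the eigenvalues of $T_m$. By \eqref{bounds} and Lemma \ref{split}(i), a basis $w_+,w_-$ of corresponding eigenvectors splits both $\|\cdot\|_m$ and $\|\cdot\|_{pm}$. Let $\psi$ and $\psi'$ be its ratios for these two norms. We will show that $\psi'-\psi$ is periodic.

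Where $h_m=0$, we have $\psi'=\psi$. At a point where $h_m>0$, Lemma \ref{flow} gives $\tilde\phi=\epsilon[\lambda]$ with $\epsilon=\pm1$. Write $w_\epsilon=a(1,0)+b(f,-1)$. By \eqref{entries}, the eigenvector equation gives $\gamma a=(\phi+\epsilon\lambda)b$. Since $p$ is odd, $|\phi+\epsilon\lambda|=1$, and so $r_{pm}|b|\leq|a|$. Thus $\|w_\epsilon\|_{pm}=\|w_\epsilon\|_m$. By \eqref{volume}, the length of $w_{-\epsilon}$ is multiplied by $r_{pm}/r_m$. Hence
\[
\psi'-\psi=-\epsilon h_m.
\]
If $h_m(\xi)=0$, then $\psi'-\psi$ tends to $0$ at both ends of $E$. Suppose $h_m(\xi)>0$. The third direction at $\xi$ runs along a bridge, which carries no flow by Proposition \ref{bridge}. So the flow leaving $\xi$ by one end of $E$ equals the flow arriving by the other. This means that $\epsilon$ is the same near the two ends. In either case $\psi'-\psi$ is periodic, so $\|\cdot\|_{pm}$ is twisted.

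If $E$ were inactive at level $pm$, then Lemma \ref{jump} would give a basis splitting $\|\cdot\|_{pm}$ whose ratio is linear with slope in $m\ZZ\subseteq m_0\ZZ$. This is impossible for a twisted norm, and the claim follows.

Finally, fix $m\geq m_0$ with $m>d$, and let $A$ be the constant term of $T_1$ on $E$. For $m'\geq m$ we have $\|T_{m'}\|_m=\|T_{m'}\|_{m'}\leq1$ and $|\det T_{m'}|=1$ on $E$. Letting $m'\to\infty$ gives $\|A\|_m\leq1$ on $E$ and $|\det A|=1$. Since $A$ is traceless, Lemma \ref{split}(i) shows that an eigenbasis of $A$ in $K^{\oplus2}$ splits $\|\cdot\|_m$. The length of a constant vector is continuous on all of $\Gamma$, so the ratio of this basis is periodic. This contradicts the claim. Hence $O_f=0$ for all $f$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lift}]
The scheme $G$ for the lifted curve is locally defined by $N-\rho$ equations in a smooth $W(k)$-scheme of relative dimension $N$. Its special fiber is smooth of dimension $\rho$. By the Jacobian criterion it is smooth over $W(k)$ along the special fiber, and Hensel's lemma applies.
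\end{proof}

\section{Characteristic Two and Higher Rank}

We end with the examples showing that our results are sharp. They are elementary, and we return to working over $k$. The first rests on the fact that in characteristic $2$, the square of a regular differential can give an obstruction.

\begin{proof}[Proof of Theorem \ref{two}]
We first construct a point of $G$. Choose $h\in k(C)$ with $dh\neq0$. The divisor of $dh$ has the form $2\Theta$, with $\deg\Theta=g-1$. Put $B=P_2+\dots+P_n$. The class of $B-2gP_1-\Theta$ has degree $g$, and it is general when the points are general, even if any one of them is held fixed. So it contains a reduced effective divisor $A$ disjoint from the $P_i$. If $u$ has divisor $B-2gP_1-\Theta-A$, then $d(u^2h)$ has divisor $2B-4gP_1-2A$.

At each point of $C$, the function $u^2h$ is therefore the sum of a square and a local section of $\cO(A+4gP_1)$. Since $H^1(\cO(2gP_1))=0$, there is $w\in k(C)$ such that $f=u^2h+w^2$ is a global section of $\cO(A+4gP_1)$. Adding if necessary the square of a function with polar divisor $2gP_1$, we may assume that $f$ has a pole of order exactly $4g$ at $P_1$. Then $f$ has polar divisor $A+4gP_1$, and $df$ vanishes on $B$. So $f\in G$.

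Now let $f$ be any point of $G$, normalized to have no pole at the $P_i$. Since $e_i$ is even, the different of $f$ has order at least $e_i$ at $P_i$. We have $\sum_ie_i=12g-2=2d-2+2g$, so by Riemann-Hurwitz the different is exactly $\sum_ie_iP_i$.

Let $\alpha\neq0$ be a regular differential, and put $\omega=\alpha^2/df$. Then $\omega$ satisfies (b) and the regularity condition in (a). The differentials $\omega=(\alpha/df)^2df$ and $f^2\omega$ are exact, so they have no residues. The classical Cartier operator sends $f\omega=(f\alpha/df)^2\,df/f$ to $\alpha$, so $f\omega$ has no residues either. Thus $O_f\neq0$.

By Proposition \ref{tangent}, every tangent space of $G$ has dimension greater than $\rho$. But $G$ has pure dimension $\rho$ by \cite[Thm.~1.2]{os1}, so it is nowhere reduced.
\end{proof}

For higher rank, recall that a linear series is separable if and only if its Wronskian, formed with Hasse derivatives, is non-zero. Osserman \cite[Prop.~5.4]{os2} observed that adding $p$th powers to a map can preserve its ramification, and obtained oversized families of pencils for special positions of the points. We apply the same device to the net $\langle1,f,f^2\rangle$, where it works for general points.

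\begin{proof}[Proof of Theorem \ref{higher}]
Fix $C$ and $P_1$, and write $L(j)=H^0(\cO(jP_1))$. Let $P_2,\dots,P_n$ be general, and put $s=n-1$. Given $0\leq d_0<\dots<d_r=d$ and $a_0<\dots<a_r$, we consider separable series $V\subseteq L(d)$ with $\dim(V\cap L(d_j))\geq j+1$ for all $j$, and with vanishing sequence at least $(a_j)$ at each of $P_2,\dots,P_n$. The first condition says that the vanishing sequence at $P_1$ is at least $(d-d_r,\dots,d-d_0)$. So
\begin{equation}\label{rho}
\rho=\sum_j(d_j-j)-rg-s\sum_j(a_j-j).
\end{equation}

Suppose first that $r=2$ and $p$ is odd. Let $b$ be large, and put $q=p^2$ and $s=(p^2-1)b-1$. Consider the functions $f\in L(p^3b)$ such that $f-f(P_i)$ vanishes to order at least $p+1$ at $P_i$ for all $i>1$. They form a vector space of dimension at least
\[
p^3b+1-g-ps=pb+p+1-g.
\]
If such an $f$ has $df=0$, then $f=h^p$, where $h\in L(p^2b)$ and $dh$ vanishes at $P_2,\dots,P_n$. The space $dL(p^2b)$ has dimension $p^2b-pb\leq s$, and the points are general, so $dh=0$. Thus $f$ is the $q$th power of an element of $L(pb)$. Such functions form a space of dimension only $pb+1-g$, so we may fix $f$ as above with $df\neq0$.

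For $u,v\in L(pb)$ and $w\in L(2pb)$, put
\[
V=\langle1,\ f+u^q,\ f^2+v^qf+w^q\rangle.
\]
The Wronskian of $V$ is that of $\langle1,f,f^2\rangle$, namely $(f')^3\neq0$. For $i>1$, the functions $u^q,v^q,w^q$ are constant modulo $\fm_{P_i}^q$, and $q\geq2p+2$. So $V$ satisfies our conditions with
\[
(d_j)=(0,\ p^3b,\ 2p^3b),\qquad(a_j)=(0,\ p+1,\ 2p+2).
\]
The functions $1,f,f^2$ are linearly independent over the field of $q$th powers. Hence two triples $(u,v,w)$ give the same $V$ only if the displayed bases differ by a constant unipotent triangular matrix. The series $V$ therefore form a family of dimension at least $4pb-3g$. By \eqref{rho} we have $\rho=3pb+3p-3-2g$, and the difference tends to infinity with $b$.

Suppose next that $r=2$ and $p=2$. Let $c=2g+1$, and fix $h\in L(c)$ with $dh\neq0$. For any $s$, and for $d$ large in terms of $s$, consider
\[
V=\langle1,h^2,f\rangle,
\]
where $f\in L(d)$ and $df$ is non-zero but vanishes at $P_2,\dots,P_n$. Such $f$ exist: take a section of $\cO(dP_1-2\sum_{i>1}P_i)$ with a pole of odd order. The Wronskian is $(h')^2f'\neq0$. No element of $V$ vanishes to order exactly $1$ at $P_i$ for $i>1$, so we may take $(d_j)=(0,2c,d)$ and $(a_j)=(0,2,3)$. These series form a family of dimension at least $d-2-g-s$, while $\rho=d+2c-3-2g-2s$. The difference tends to infinity with $s$.

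It remains to pass from rank $r$ to rank $r+1$ without lowering the excess dimension. Put $a_{r+1}=a_r+1$, and choose $d_{r+1}$ large. Let $V$ be a series of rank $r$ satisfying our conditions. For each $i>1$, enlarge the image of $V$ in $\cO/\fm_{P_i}^{a_r+1}$ to a subspace $W_i$ of dimension $r+1$, by repeatedly adjoining an element of the highest order not yet occurring. The vanishing sequence of $W_i$ is still at least $(a_0,\dots,a_r)$.

Consider the $u\in L(d_{r+1})$ whose image lies in $W_i$ for all $i>1$. They form a subspace of codimension at most $s(a_r-r)$. This subspace contains $V$, as well as all sections of $\cO(d_{r+1}P_1-a_{r+1}\sum_{i>1}P_i)$. The latter realize all jets of order $r+1$ at a general point. So for general such $u$, the series $V'=V+\langle u\rangle$ is separable and satisfies the new conditions. It also determines $V$, as $V=V'\cap L(d_r)$.

The dimension of our family thus increases by at least
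\[
d_{r+1}-(r+1)-g-s(a_r-r).
\]
By \eqref{rho}, this is exactly the increase in $\rho$.
\end{proof}

\begin{rem}
We do not settle two further questions suggested by these examples. The indices in Theorem \ref{two} are wild, and we do not know whether $G$ is smooth when $p=2$, $g>0$ and all the $e_i$ are odd. Also, the examples in Theorem \ref{higher} have $\rho>0$. We do not know whether a general pointed curve can carry a separable series of rank $r\geq2$ with $\rho<0$. In genus $0$ this is excluded by the Pl\"ucker formula.
\end{rem}

\end{document}
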